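# Extremal Selections of Multifunctions Generating a Lipschitz Flow

Claude

*Autonomous unpublished manuscript*

## 1 - Introduction

Consider a bounded multifunction $F:[0,T]\times\mathbb R^n\to 2^{\mathbb R^n}$ with nonempty compact values, and let $\operatorname{ext}F(t,x)\subseteq F(t,x)$ be the set of extreme points of $\operatorname{co}F(t,x)$. Extending [3], Bressan and Crasta [5] constructed a measurable selection $f$ of $\operatorname{ext}F$ such that all the problems
$$\dot x(t)=f(t,x(t)),\qquad x(t_0)=x_0\tag{1.1}$$
are uniquely solvable in the sense of Carathéodory, with continuous dependence on the data. They require $F$ to be continuous and to have the Lipschitz Selection Property, which all Lipschitz multifunctions share:

**(LSP)** *At each $(t,x)$, the values of the Lipschitz selections of $\operatorname{co}F$ defined near $(t,x)$ are dense in $\operatorname{co}F(t,x)$.*

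Their theorem gives no modulus of continuity. Here we show that a Lipschitz multifunction has an extremal selection whose flow is bi-Lipschitz. For the same selection, the velocities depend on the data in $L^1$ with the optimal Hölder exponent $1/2$. Under (LSP) alone, every modulus weaker than the Lipschitz one can be achieved, while a Lipschitz flow need not exist.

We work under the assumption

**(H)** $F(t,x)\subseteq\overline B(0,M)$ for all $t,x$, and $F(t,x)=\{0\}$ for $|x|\ge r_0$.

In [5], $F$ is given on $[0,T]\times\Omega$, and $x_0$ ranges in a compact set $D$ with $\overline B(D,MT)\subset\Omega$. That setting reduces to ours on multiplying $F$ and its selections by a Lipschitz cutoff equal to $1$ on $\overline B(D,MT)$. We write $X^\phi(t,t_0,x_0)$ for the flow of a field $\phi$, and $\mathcal{AC}=W^{1,1}([0,T];\mathbb R^n)$. The letter $C$ always stands for a constant depending only on $n$.

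**Theorem 1.** *Let (H) hold. Assume that $F$ and a selection $f_0$ of $\operatorname{co}F$ are Borel measurable in $t$ and $L$-Lipschitz in $x$. Then for every $\varepsilon>0$ there is a Borel map $f$, with $f(t,x)\in\operatorname{ext}F(t,x)$ everywhere, such that each problem (1.1) has exactly one solution $x(\cdot,t_0,x_0)$ on $[0,T]$, and*
$$|x(t,t_0,x_0)-X^{f_0}(t,t_0,x_0)|\le\varepsilon,\tag{1.2}$$
$$|x(t,t_0,x_0)-x(t,t_0,x_0')|\le(1+\varepsilon)\,e^{CL|t-t_0|}\,|x_0-x_0'|,\tag{1.3}$$
$$\int_0^T|\dot x(t,t_0,x_0)-\dot x(t,t_0',x_0')|\,dt\le C_*\big(|t_0-t_0'|+|x_0-x_0'|\big)^{1/2}\tag{1.4}$$
*for some constant $C_*$. Along every solution, $\dot x(t)$ is an exposed point of $\operatorname{co}F(t,x(t))$ for a.e. $t$.*

A selection $f_0$ always exists if $L$ is replaced by $nL$: take the Steiner point [2, §9.4]. Since (1.3) also holds for $t<t_0$, the flow maps are bi-Lipschitz, with constants that stay bounded as $\varepsilon\to0$.

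The second result has the hypotheses of the main theorem of [5], and contains it.

**Theorem 2.** *Let $F$ be continuous and satisfy (H) and (LSP). Let $f_0$ be an $L$-Lipschitz selection of $\operatorname{co}F$. Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(r)/r\to\infty$ as $r\to0$. Then for every $\varepsilon>0$ there is a Borel selection $f$ of $\operatorname{ext}F$ such that each problem (1.1) has exactly one solution. This solution depends continuously on $(t_0,x_0)$ in $\mathcal{AC}$, and satisfies (1.2) and*
$$|x(t,t_0,x_0)-x(t,t_0,x_0')|\le e^{L|t-t_0|}|x_0-x_0'|+\varepsilon\,\omega(|x_0-x_0'|).\tag{1.5}$$

Section 5 shows that the square root in (1.4) cannot be improved if $n\ge3$, and that Theorem 2 fails for $\omega(r)=r$ if $n\ge2$. We do not determine the best $C$ in (1.3).

Continuous selections from solution sets go back to [8, 10]. To our knowledge, neither these works nor those on extremal solutions give (1.3), (1.4) or (1.5). Producing extremal trajectories by maximizing the inner product with an irregular path is Bressan's dual approach [4]; see [6, 9] for probabilistic constructions. Those papers concern a single initial point.

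In the proof of Theorem 1, $f(t,x)$ maximizes over $F(t,x)$ the inner product with a vector $p(t,x)$, which is a sum of faster and faster oscillations in time. Averaging out the tail of this sum gives selections $\phi_k$ of $\operatorname{co}F$. These are generalized Steiner points [11], and their Lipschitz constants may tend to infinity. We split $D_x\phi_k$ into a part whose integral along trajectories is uniformly bounded, and a continuous part with zero mean, which the oscillations neutralize. To make this possible where $F$ changes dimension, we postpone the oscillations in the directions in which $F$ is thin.

The use of fast oscillations in one variable comes from convex integration [14], and regularization along irregular paths is studied in [7]. The gradual disclosure of a Gaussian vector is suggested by stochastic localization [12]. The exponent $1/2$ is familiar from stability estimates for convex bodies [15]. The proof of Theorem 2, in section 4, follows the scheme of [5], including its use of affine majorants, with a more careful covering. Applications are given in section 6.

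## 2 - Preliminaries

Replacing $F$ by $\operatorname{co}F$ changes neither the hypotheses nor the conclusions. In sections 2–4 we therefore assume that $F$ has convex values.

Let $Y$ be the set of $M$-Lipschitz curves $u:[0,T]\to\mathbb R^n$, with the uniform distance. For a Borel function $g(t,x)$, put
$$\|g\|=\sup_{u\in Y}\int_0^T|g(t,u(t))|\,dt,\qquad [g]=\sup_{u\in Y,\ t_1<t_2}\Big|\int_{t_1}^{t_2}g(t,u(t))\,dt\Big|.$$
A Borel field $\phi$ is *regular* if $|\phi|\le M$ and $\ell(\phi)=\int_0^T\operatorname{Lip}\phi(t,\cdot)\,dt<\infty$. If $\phi$ is regular and $|f|\le M$, Gronwall's lemma shows that every solution of (1.1) satisfies
$$|x(t)-X^\phi(t,t_0,x_0)|\le e^{\ell(\phi)}[f-\phi].\tag{2.1}$$

**Lemma 1.** *Let $f$ be Borel with $|f|\le M$. Let $\phi_k$ be regular fields with $\|f-\phi_k\|\to0$ and $e^{\ell(\phi_k)}[f-\phi_k]\to0$. Then (1.1) has a unique solution. It is the limit of $X^{\phi_k}(\cdot,t_0,x_0)$, and it depends continuously on $(t_0,x_0)$ in $\mathcal{AC}$.*

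**Proof.** The map $u\mapsto f(\cdot,u(\cdot))$ from $Y$ to $L^1$ is a uniform limit of continuous maps, hence continuous. So every limit point of the precompact sequence $X^{\phi_k}(\cdot,t_0,x_0)$ solves (1.1). By (2.1), every solution is the limit of this sequence, uniformly in the data. This gives uniqueness and continuous dependence in $Y$, hence in $\mathcal{AC}$. Q.E.D.

**Lemma 2.** *Let $a_1,\dots,a_k$ be integrable matrix functions on $[0,T]$. Set $A_j=a_1+\dots+a_j$ and $\Gamma_j(t)=\int_0^ta_j$, and assume*
$$\sum_{j=1}^k\|\Gamma_j\|_{L^\infty}\Big(1+\sum_{i\le j}\|a_i\|_{L^1}\Big)\le\varepsilon'\le\frac14 .$$
*If $y\in\mathcal{AC}$ and $|\dot y-A_ky|\le\beta|y|$ with $0\le\beta\in L^1$, then*
$$|y(t)|\le\exp\Big(20\varepsilon'+3\Big|\int_{t_0}^t\beta\Big|\Big)|y(t_0)|\qquad\forall t,t_0 .$$

**Proof.** Put $W_0=I$, $A_0=0$, $W_j=W_{j-1}(I-\Gamma_j)$ and $R_j=\dot W_j+W_jA_j$. Then $|W_j-I|\le e^{\varepsilon'}-1\le2\varepsilon'$, and
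$$R_j=R_{j-1}(I-\Gamma_j)+W_{j-1}(A_{j-1}\Gamma_j-\Gamma_jA_j).$$
Hence $\|R_k\|_{L^1}\le6\varepsilon'$. Since $|\frac d{dt}(W_ky)|\le(2|R_k|+3\beta)|W_ky|$, the claim follows from Gronwall's lemma. Q.E.D.

Let $S,S'$ be symmetric matrices with orthonormal eigenbases $e_i,e_j'$ and eigenvalues $\lambda_i,\lambda_j'$. For any function $c$,
$$e_i\cdot\big(c(S)-c(S')\big)e_j'=\big(c(\lambda_i)-c(\lambda_j')\big)\,e_i\cdot e_j'.\tag{2.2}$$
In particular, $S\mapsto c(S)$ is Lipschitz whenever $c$ is (compare [1]).

Let $\mathcal K_n$ be the space of nonempty compact convex sets in $\mathbb R^n$, with the Hausdorff distance. By [2, §9.4] (see also [16]), there is a $C$-Lipschitz map $G:\mathcal K_n\times\mathbb R^n\to\mathbb R^n$ such that $G(K,y)\in K$, and $G(K,y)=y$ for $y\in K$. We use it to describe the widths $w_K(e)=\max_{v\in K-K}e\cdot v$ by a matrix.

**Lemma 3.** *There is a $C$-Lipschitz map $\Sigma$ from $\mathcal K_n$ to the positive semidefinite symmetric matrices such that*
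$$C^{-1}w_K(e)\le|\Sigma(K)e|\le C\,w_K(e)\qquad\forall K,e.$$

**Proof.** Set $K_0=K-K$. The numbers
$$\lambda_m=\min_{\dim E=m-1}\ \max_{v\in K_0}\operatorname{dist}(v,E),\qquad m=1,\dots,n,$$
where $E$ ranges over linear subspaces, are Lipschitz functions of $K$. Fix a finite $\kappa$-net $\mathcal N$ of the unit ball, with $\kappa=\kappa(n)$ small. Let $V$ be the matrix with columns $G(K_0,\lambda_my)$, for $1\le m\le n$ and $y\in\mathcal N$. Define $\Sigma=(VV^T)^{1/2}$. This is a block of the absolute value of $\begin{pmatrix}0&V\\V^T&0\end{pmatrix}$, so it is Lipschitz in $K$. Since the columns lie in $K_0$, we have $|\Sigma e|=|V^Te|\le Cw_K(e)$.

For the other inequality, let $d=\dim K_0\ge1$. John's theorem gives an ellipsoid $\mathcal E\subseteq K_0\subseteq\sqrt n\,\mathcal E$, with orthogonal semiaxes $u_1,\dots,u_d$ of nonincreasing length. Then $|u_m|\le\lambda_m\le\sqrt n|u_m|$, so $V$ has a column $v_m$ with $|v_m-u_m|\le C\kappa|u_m|$. For small $\kappa$, computing in the span of $K_0$, we get
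$$|\det(v_1,\dots,v_d)|\ge\tfrac12|u_1|\cdots|u_d|.$$
Any $d$ vectors of $K_0$ have determinant at most $n^{d/2}|u_1|\cdots|u_d|$ in absolute value. By Cramer's rule, every $v\in K_0$ is a combination of the $v_m$ with coefficients bounded by $2n^{n/2}$. Thus $w_K(e)\le C|V^Te|$. Q.E.D.

## 3 - Proof of the main theorem

We prove Theorem 1, and may assume $L>0$. Let $\mathcal T$ be the set of pairs consisting of an $L$-Lipschitz map $\mathbb R^n\to\mathcal K_n$ satisfying (H), and an $L$-Lipschitz selection of that map. With the uniform distance, $\mathcal T$ is compact, and $\tau(t)=(F(t,\cdot),f_0(t,\cdot))$ is a Borel curve in it.

Until Step 5 we work with the variable $z=(\tau,x)\in\mathcal T\times\mathbb R^n$, and write $F(z)$, $f_0(z)$ for the values of the pair $\tau$ at $x$. A prime indicates evaluation at $z'=(\tau,x')$, and $D$ is the derivative in $x$. Estimates involving $D$ hold for a.e. $x$, for all values of the other variables. Put
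$$h(z,p)=\max_{v\in F(z)}p\cdot v,\qquad w(p)=h(z,p)+h(z,-p),\qquad\Sigma=\Sigma(F(z)).$$
Fix $N\ge1$ and $\varepsilon'\in(0,1/4]$, to be specified at the end. Constants called $C_*$ may depend on the data and on $N$. Constants called $\Lambda$ may also depend on the stage $k$ of the construction.

**Step 1. Smoothing the support function.** Define
$$c_0(\lambda)=\frac1{\sqrt{1+\lambda^2}},\qquad c_1(\lambda)=\frac{\sqrt3\,\lambda}{\sqrt{(1+\lambda^2)(4+\lambda^2)}},$$
$$S_k=c_0(2^kN\Sigma),\qquad Q_k=c_1(2^kN\Sigma).$$
Then $S_{k-1}^2=S_k^2+Q_k^2$. Since $c_1(\lambda)\le2\min\{\lambda,1/\lambda\}$,
$$|\Sigma S_k|+|\Sigma Q_k|\le C2^{-k}/N,\qquad\sum_k\operatorname{tr}Q_k\le C.\tag{3.1}$$
For $c=c_0$ or $c_1$, the function $c(\lambda)/\lambda$ decreases and $\lambda c(\lambda)$ increases. Therefore $\lambda|c(\lambda)-c(\mu)|\le|\lambda-\mu|(c(\lambda)+c(\mu))$, and (2.2) gives
$$|\Sigma(S_k-S_k')|\le CL|x-x'|,\qquad|\Sigma(Q_k-Q_k')|\le CL(\operatorname{tr}Q_k+\operatorname{tr}Q_k')|x-x'|.\tag{3.2}$$

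Let $\zeta$ be a standard Gaussian vector in $\mathbb R^n$. For $k\ge1$ set
$$h_k(z,p)=\mathbb E\,h(z,p+S_k\zeta),\qquad g_k=\nabla_ph_k.$$
Then $g_k(z,p)\in F(z)$, because $\nabla_ph\in F(z)$ a.e. For fixed $k$, the matrix $S_k$ is Lipschitz in $x$ and has bounded inverse. So each $p$-derivative of $h_k$ of positive order is bounded, continuous, and Lipschitz in $x$ with constant $\Lambda(1+|p|)$. Moreover,
$$h_{k-1}(z,p)=\mathbb E\,h_k(z,p+Q_k\zeta)\qquad(k\ge2),\tag{3.3}$$
$$0\le h_k-h\le C2^{-k}/N,\qquad h(z,p)-p\cdot g_k(z,p)\le C2^{-k}/N,\tag{3.4}$$
$$|h_k(z,p)-h_k(z',p)|\le CL(1+|p|)|x-x'|,\tag{3.5}$$
$$\ker\nabla_p^2h_k(z,p)\subseteq\ker\Sigma.\tag{3.6}$$

Indeed, (3.3) is the addition of covariances. A maximizer for $p+y$ falls short of the maximum for $p$ by at most $w(y)$. Together with the sublinearity of $h$ and the bound $\mathbb E\,w(S_k\zeta)\le C2^{-k}/N$, this gives (3.4).

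For (3.5), fix $v\in F(z)$ and note that $|h(z,y)-h(z,y')-v\cdot(y-y')|\le w(y-y')$. Take $y=p+S_k\zeta$ and $y'=p+S_k'\zeta$, average, and use (3.2) and $|h(z,y')-h(z',y')|\le L|y'||x-x'|$.

Finally, if $\nabla_p^2h_k\,e=0$, the nonnegative measure $\partial_e^2h(z,\cdot)$ vanishes, since the Gaussian density is positive. Then $h(z,\cdot)$ is affine on lines parallel to $e$, so $w(e)=0$. This proves (3.6).

We introduce variables $\xi_1,\xi_2,\ldots\in\mathbb R^n$. Let $\mathbb E_k$ be the standard Gaussian average in $\xi_k$, and put $\langle\xi\rangle_k=(1+|\xi_1|^2+\dots+|\xi_k|^2)^{1/2}$. A function of $(z,\xi_1,\dots,\xi_k)$ is *admissible* if it is continuous, does not depend on $x$ for $|x|\ge r_0+1$, and both its size and its Lipschitz constant in $x$ are at most $\Lambda\langle\xi\rangle_k$.

If $p$ is admissible, then so is $g_k(z,p(z,\xi))$. We claim that
$$\big|e^TD\big(g_k(z,p(z,\xi))\big)\big|\le CL(1+|p|)\,|e|+\Lambda\langle\xi\rangle_k|\Sigma e|\qquad\forall e\in\mathbb R^n.\tag{3.7}$$
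Let $\gamma,\gamma'$ be the densities of $p+S_k\zeta$ and $p'+S_k'\zeta$. Then
$$e\cdot\big(g_k(z,p)-g_k(z',p')\big)=\int\partial_eh(z,\cdot)\,(\gamma-\gamma')-\int\big(h(z,\cdot)-h(z',\cdot)\big)\,\partial_e\gamma'.$$
The oscillation of $\partial_eh(z,\cdot)$ is at most $w(e)$, so the first integral is bounded by $\Lambda\langle\xi\rangle_k|\Sigma e||x-x'|$. The second is bounded by $CL(1+|p'|)|(S_k')^{-1}e||x-x'|$. Letting $x'\to x$ and using $|S_k^{-1}e|\le|e|+2^kN|\Sigma e|$, we obtain (3.7).

**Step 2. The first approximation.** The function $\tilde h(z,p)=h_1(z,p)-p\cdot f_0(z)$ is convex in $p$. By (3.4), it is nonnegative and $\tilde h(z,0)\le C/N$. Consider the Moreau envelope
$$m(z,\xi_1)=\min_p\Big\{N\tilde h(z,p)+\tfrac12|p-\xi_1|^2\Big\},$$
and let $\hat p_1(z,\xi_1)$ be the minimizer. Comparison with $p=0$ gives $|\hat p_1|\le C(1+|\xi_1|)$. Furthermore,
$$N\big(g_1(z,\hat p_1)-f_0(z)\big)=\xi_1-\hat p_1=\nabla_{\xi_1}m.$$
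Since $p\mapsto p+Ng_1(z,p)$ is strongly monotone, $\hat p_1$ is admissible.

Set $\phi_0=\mathbb E_1g_1(z,\hat p_1)$. Integration by parts gives $\phi_0=f_0+N^{-1}\mathbb E_1(m\,\xi_1)$. By (3.5), $m$ is Lipschitz in $x$ with constant $CNL(1+|\xi_1|)$. Hence
$$|\phi_0-f_0|\le C/N,\qquad|D\phi_0|\le CL.\tag{3.8}$$

**Step 3. The inductive construction.** We shall choose admissible corrections $q_k$ with $|q_k|\le2^{-k}$, and put
$$p_k=\hat p_k+q_k,\qquad\phi_k=g_k(z,p_k),\qquad\hat p_{k+1}=p_k+Q_{k+1}\xi_{k+1}\qquad(k\ge1).$$
By (3.3) and the definition of $\phi_0$,
$$\mathbb E_k\,g_k(z,\hat p_k)=\phi_{k-1}.\tag{3.9}$$
The continuous functions
$$b_k=1+\sum_{j=1}^k(2^{-j}+\operatorname{tr}Q_j)(1+|\xi_j|^2)$$
satisfy $|\hat p_k|+|p_k|\le Cb_k$ and $\sum_{j=1}^k2^{-j}\langle\xi\rangle_j^2\le2b_k$.

**Lemma 4.** *Suppose $q_1,\dots,q_{k-1}$ have been chosen, and let $0<\eta\le2^{-k}$. Then there are an admissible $q_k$ and a continuous matrix function $\alpha_k(z,\xi_1,\dots,\xi_k)$ such that:*

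*(i) $|q_k|\le\eta$ and $|q_k-q_k'|\le\eta|x-x'|^{1/2}$.*

*(ii) $\mathbb E_k\alpha_k=0$, $|\alpha_k|\le\Lambda\langle\xi\rangle_k$, and $\alpha_k=0$ for $|x|\ge r_0+1$.*

*(iii) The remainder $E_k=D\phi_k-D\phi_{k-1}-\alpha_k$ satisfies*
$$|E_k|\le CLb_k+\eta\langle\xi\rangle_k^2,\qquad|\Sigma E_k|\le\eta\langle\xi\rangle_k^2.\tag{3.10}$$

**Remark 1.** The first bound in (3.10) is not summable in $k$. The second says that the remainder is negligible except in directions where $F$ is very thin. In still thinner directions, (3.7) controls the whole of $D\phi_k$. As a result, each direction will receive a sizable error at only two stages.

**Proof of Lemma 4.** Let $\Delta=g_k(z,\hat p_k)-\phi_{k-1}$, and let $\Delta^\rho$ be its mollification in $x$ at scale $\rho\le1$. Put
$$\alpha_k=D\Delta^\rho,\qquad J=D\Delta-D\Delta^\rho.$$
Then (ii) follows from (3.9), and $|J|\le\Lambda\langle\xi\rangle_k$. Apply (3.7) to both terms of $\Delta$, using (3.8) for $\phi_0$. By the continuity of $b_k$ and $\Sigma$,
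$$|e^TJ|\le\big(CLb_k+o(1)\big)|e|+\Lambda\langle\xi\rangle_k|\Sigma e|.\tag{3.11}$$
Here $\Lambda$ is independent of $\rho$, and $o(1)\to0$ as $\rho\to0$, uniformly for bounded $\xi$.

Let $\chi(\xi)\in[0,1]$ be continuous, compactly supported, and equal to $1$ for $\langle\xi\rangle_k\le\Xi$. For $\sigma>0$ define
$$H=\nabla_p^2h_k(z,\hat p_k),\qquad P=\sigma(H+\sigma I)^{-1},\qquad q_k=\chi\,(H+\sigma I)^{-1}(\Delta^\rho-\Delta).$$
Fix $\chi$ and $\sigma$, and let $\rho\to0$. Then $q_k\to0$ uniformly, while its Lipschitz constant in $x$ stays bounded. So (i) holds for small $\rho$. Next,
$$\phi_k-g_k(z,\hat p_k)=\chi\Big(\int_0^1\nabla_p^2h_k(z,\hat p_k+\theta q_k)\,d\theta\Big)(H+\sigma I)^{-1}(\Delta^\rho-\Delta).$$
The matrix multiplying $\Delta^\rho-\Delta$ has bounded Lipschitz constant in $x$, and converges uniformly to $\chi(I-P)$. Differentiating, we find
$$E_k=\big(I-\chi(I-P)\big)J+o(1),$$
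where the error vanishes outside the support of $\chi$.

We now choose $\Xi$, $\sigma$ and $\rho$, in this order. Since $|E_k|\le\Lambda\langle\xi\rangle_k+o(1)$ and $\Sigma$ is bounded, a large $\Xi$ gives (3.10) on the region $\langle\xi\rangle_k>\Xi$, once $\rho$ is small.

On the region $\langle\xi\rangle_k\le\Xi$ we have $E_k=PJ+o(1)$. Applying (3.11) to the vectors $Pe$, and using $|P|\le1$ and $|J|\le\Lambda\Xi$, we get
$$|E_k|\le CLb_k+\Lambda\Xi|\Sigma P|+o(1),\qquad|\Sigma E_k|\le\Lambda\Xi|\Sigma P|+o(1).$$
It remains to check that $|\Sigma P|\to0$ uniformly on this region as $\sigma\to0$. Otherwise, by compactness, there is a sequence with $\sigma\to0$ along which $(z,\xi)$ converges and $P\to P_*$, with $\Sigma P_*\ne0$ at the limit point. But $|HP|\le\sigma$ gives $HP_*=0$ there, contradicting (3.6). Q.E.D.

**Step 4. The remainders do not accumulate.** Set $\delta_0=1$. At stage $k$, apply Lemma 4 with
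$$\eta=\eta_k\le2^{-k}\min\{1,L\delta_{k-1}\}.$$
Step 5 will impose one more smallness condition on $\eta_k$, depending only on the earlier stages. Then use (3.7) to choose $0<\delta_k\le\delta_{k-1}/2$ such that
$$|e^TD\phi_k|\le CLb_k\qquad\text{whenever }|e|=1,\ |\Sigma e|\le\delta_k.\tag{3.12}$$
By (3.8), this also holds for $k=0$.

Let $\psi:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. The functions $a_k=\psi(\Sigma/\delta_k)\alpha_k$ are continuous and still satisfy (ii). We claim that
$$B_k=D\phi_k-(a_1+\dots+a_k)\quad\text{satisfies}\quad|B_k|\le CLb_k.\tag{3.13}$$

It suffices to bound $e^TB_k$ for a unit eigenvector $e$ of $\Sigma$, with eigenvalue $\lambda$. Let $j$ be the largest index in $\{1,\dots,k\}$ with $\lambda\le\delta_j$, and let $j=0$ if there is none.

If $j\ge1$, then $e^Ta_i=0$ for $i<j$, because $\lambda\le\delta_i/2$. By (3.10) and (3.12),
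$$|e^TB_j|\le|e^TD\phi_j|+|e^T\alpha_j|\le2|e^TD\phi_j|+|e^TD\phi_{j-1}|+|E_j|\le CLb_k.$$
If $j=0$, the bound $|e^TB_j|\le CLb_k$ is (3.8).

For $j<i\le k$ we have $\lambda>\delta_i$, so $e^T(B_i-B_{i-1})=e^TE_i$. The term $i=j+1$ is at most $CLb_k$. For $i\ge j+2$ we have $\lambda>\delta_{i-1}$, and therefore
$$|e^TE_i|\le|\Sigma E_i|/\delta_{i-1}\le2^{-i}L\langle\xi\rangle_i^2.$$
These terms add up to at most $2Lb_k$, which proves (3.13).

**Step 5. Oscillations in time.** Realize $\zeta$ as a $T$-periodic Borel function on $\mathbb R$, with standard Gaussian law under $dt/T$ on $[0,T]$. Given positive integers $\nu_k$, we regard each function of $(z,\xi)$ as a function of $(t,x)$ by substituting
$$\tau=\tau(t),\qquad\xi_k=\zeta(\nu_kt).$$
The integrals $\int_0^T|\xi_k|^r\,dt$ do not depend on $\nu_k$. In particular, each $\phi_k$ is a regular field, and $\|a_k\|$ has a bound independent of the frequencies.

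**Lemma 5.** *Let $\mathcal A$ be a family of functions of $(z,\xi_1,\dots,\xi_k)$, equicontinuous on compact sets, bounded by $\Lambda\langle\xi\rangle_k^2$, and independent of $x$ for $|x|\ge r_0+1$. For fixed $\nu_1,\dots,\nu_{k-1}$,*
$$\lim_{\nu_k\to\infty}\ \sup_{a\in\mathcal A}\ [a-\mathbb E_ka]=0.$$

**Proof.** The norm $\sup|a|/\langle\xi\rangle_k^3$ controls $[a-\mathbb E_ka]$, uniformly in $\nu_k$, and $\mathcal A$ is precompact in this norm. By truncation in $\xi$ and the Stone–Weierstrass theorem, it suffices to treat one product $\beta_1(x)\beta_2(\tau,\xi_1,\dots,\xi_{k-1})\beta_3(\xi_k)$ of bounded continuous functions, with $\beta_1$ Lipschitz.

By the Riemann–Lebesgue lemma for periodic functions, the time primitive of $\beta_2\,(\beta_3-\mathbb E_k\beta_3)$ tends to zero uniformly. The functions $\beta_1(u(t))$, $u\in Y$, are uniformly bounded and uniformly Lipschitz. Integration by parts completes the proof. Q.E.D.

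Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis. For $0<s\le1$ and a function $\varphi$ of $p$, set
$$\Theta_s\varphi(p)=s^{-2}\sum_{i=1}^n\big(\varphi(p+s\mathbf e_i)+\varphi(p-s\mathbf e_i)-2\varphi(p)\big).$$
This is nonnegative if $\varphi$ is convex. For fixed $k$, the functions $\Theta_sh_k$ are sums of averages of second derivatives of $h_k$. Hence they are bounded and Lipschitz in $p$ uniformly in $s$, and equicontinuous on compact sets.

At stage $k$ we take $\eta_k$ small and afterwards $\nu_k$ large, so that
$$[a_k]\,(1+\|a_1\|+\dots+\|a_k\|)\le2^{-k}\varepsilon',\qquad[b_k-\mathbb E_kb_k]\le2^{-k}\varepsilon',\tag{3.14}$$
$$[\phi_k-\phi_{k-1}]\le2^{-k}\varepsilon'\min_{j<k}e^{-\ell(\phi_j)},\tag{3.15}$$
$$\big[\Theta_sh_k(z,p_k)-\Theta_sh_{k-1}(z,p_{k-1})\big]\le2^{-k}\qquad(k\ge2,\ 0<s\le1).\tag{3.16}$$
Lemma 5 gives (3.14) directly. In (3.15) and (3.16), replacing $p_k$ by $\hat p_k$ costs at most $\Lambda\eta_k$, with $\Lambda$ independent of $\eta_k$, $\nu_k$ and $s$. After this replacement, Lemma 5 applies by (3.9) and (3.3).

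Let $b=\lim b_k$. From (3.14) and (3.1),
$$\int_{t_1}^{t_2}b(t,u(t))\,dt\le C(t_2-t_1)+\varepsilon'\qquad(u\in Y,\ t_1<t_2).\tag{3.17}$$

**Step 6. The selection.** For a.e. $t$, the series $\sum2^{-k}|\zeta(\nu_kt)|$ converges. At each fixed $z$ we have $|Q_k|=O(2^{-k})$. So for these $t$, the limit $p(t,x)=\lim p_k(t,x)$ exists for every $x$. For the remaining $t$, put $p=0$.

Define $f(t,x)$ as the lexicographic maximum of the face
$$\{v\in F(t,x):\ p(t,x)\cdot v=h(z,p(t,x))\}.$$
Then $f$ is Borel, and $f(t,x)\in\operatorname{ext}F(t,x)$ everywhere. By (3.16), (3.4) and Fatou's lemma,
$$\|\Theta_sh(z,p)\|\le C_*\qquad(0<s\le1).\tag{3.18}$$

The function $y\mapsto h(z,p+y)-h(z,p)-f\cdot y$ is convex and nonnegative. Since $\overline B(0,s/\sqrt n)\subseteq\operatorname{co}\{\pm s\mathbf e_i\}$,
$$0\le h(z,p+y)-h(z,p)-f\cdot y\le s^2\,\Theta_sh(z,p)\qquad(|y|\le s/\sqrt n).\tag{3.19}$$
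Every $v\in F(z)$ satisfies $v\cdot(p+y)\le h(z,p+y)$. Hence
$$|v-f|\le\sqrt n\Big(s\,\Theta_sh(z,p)+\frac{h(z,p)-p\cdot v}{s}\Big).\tag{3.20}$$
Taking $v$ in the face and letting $s\to0$, we see from (3.18) that, along any $u\in Y$, the face is a single point for a.e. $t$. This is the assertion on exposed points.

Next take $v=\phi_k$. By (3.4) and (3.1),
$$h(z,p)-p\cdot\phi_k\le C2^{-k}+w(p-p_k)\le C_*\sum_{j\ge k}2^{-j}(1+|\xi_j|).$$
Thus $\|f-\phi_k\|\le C_*(s+2^{-k}/s)$ for all $s\le1$, and so $\|f-\phi_k\|\to0$. Summing (3.15), we obtain
$$e^{\ell(\phi_k)}[f-\phi_k]\le2^{-k}\varepsilon'\qquad(k\ge0).$$
By Lemma 1, (1.1) has a unique solution, which is the limit of $X^{\phi_k}$. By (2.1) and (3.8), its distance from $X^{f_0}$ is at most $e^{LT}(CT/N+\varepsilon')$. This gives (1.2) for $N$ large and $\varepsilon'$ small.

**Step 7. The Lipschitz estimate.** Let $u_0,u_1$ be two trajectories of $\phi_k$. Put $y=u_1-u_0$ and $u_\theta=u_0+\theta y\in Y$ for $0\le\theta\le1$. Since $a_j$ and $b_k$ are continuous in $x$, a mollification shows that (3.13) can be integrated along every segment. This gives
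$$\Big|\dot y-\sum_{j=1}^k\Big(\int_0^1a_j(t,u_\theta(t))\,d\theta\Big)y\Big|\le CL\Big(\int_0^1b(t,u_\theta(t))\,d\theta\Big)|y|.$$
By (3.14), Lemma 2 applies. Together with (3.17), it yields
$$|y(t)|\le\exp\big(20\varepsilon'+CL\varepsilon'+CL|t-t_0|\big)\,|y(t_0)|.$$
For small $\varepsilon'$, letting $k\to\infty$ proves (1.3).

**Step 8. The Hölder estimate.** Let $|x-x'|\le d\le1/(4n)$. For a.e. $t$ we can write $p'=p+\pi_1+\pi_2$, where
$$\pi_1=\hat p_1'-\hat p_1+\sum_{k\ge2}(Q_k'-Q_k)\xi_k,\qquad\pi_2=\sum_{k\ge1}(q_k'-q_k).$$
By (3.2), Lemma 3 and the admissibility of $\hat p_1$, we have $w(\pi_1)\le C_*d(b+b')$. By Lemma 4(i), $|\pi_2|\le\sqrt d$. Also $|p'|\le Cb'$. For $|y|=\sqrt d$ and $s=2\sqrt{nd}$, it follows that
$$\begin{aligned}f'\cdot y&\le h(z',p'+y)-h(z',p')\\&\le h(z,p+\pi_2+y)-h(z,p+\pi_2)+w(\pi_1)+Ld(2|p'|+1)\\&\le f\cdot y+s^2\,\Theta_sh(z,p)+C_*d(b+b').\end{aligned}$$
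The last line uses both inequalities in (3.19). Therefore
$$|f'-f|\le C_*\sqrt d\,\big(\Theta_sh(z,p)+b+b'\big).$$
By (3.17) and (3.18),
$$\int_0^T|f(t,u(t))-f(t,\tilde u(t))|\,dt\le C_*\|u-\tilde u\|_{L^\infty}^{1/2}\qquad\forall u,\tilde u\in Y,$$
the case $\|u-\tilde u\|_{L^\infty}>1/(4n)$ being trivial. Finally, the two solutions in (1.4) differ at time $t_0$ by at most $|x_0-x_0'|+M|t_0-t_0'|$. So (1.4) follows from (1.3). Q.E.D.

## 4 - Proof of Theorem 2

Let $\mathcal L$ be the convex set of globally defined Lipschitz selections of $F$. They vanish outside $Z=[0,T]\times\overline B(0,r_0)$, and in this section $z=(t,x)\in Z$.

Gluing local selections to $f_0$ with a cutoff, we see from (LSP) that $\{\phi(z):\phi\in\mathcal L\}$ is dense in $F(z)$. Being convex, this set contains the relative interior $\operatorname{ri}F(z)$. Take a uniformly dense sequence in $\mathcal L$, and form a convex combination with positive, sufficiently rapidly decreasing weights. This gives $\phi^*\in\mathcal L$ with $\phi^*(z)\in\operatorname{ri}F(z)$ for every $z$.

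The word *piecewise* will refer to a partition of $[0,T]$ into finitely many intervals. For regular fields, put $e=X^\phi-X^\psi$ and
$$d_\omega(\phi,\psi)=[\phi-\psi]+\sup_{t,t_0,\ x\ne x'}\frac{|e(t,t_0,x)-e(t,t_0,x')|}{\omega(|x-x'|)}.$$
If both fields are $\Lambda$-Lipschitz in $x$, then (2.1) gives
$$d_\omega(\phi,\psi)\le[\phi-\psi]+2e^{\Lambda T}\sup_{r>0}\frac{\min\{r,[\phi-\psi]\}}{\omega(r)}.\tag{4.1}$$
For fixed $\Lambda$, the right side tends to zero with $[\phi-\psi]$.

**Lemma 6.** *Let $\phi$ be piecewise in $\mathcal L$, and let $\eta>0$. There are a field $\psi$ piecewise in $\mathcal L$, a bounded piecewise Lipschitz field $a$, and a Borel function $b\ge0$, such that $d_\omega(\phi,\psi)\le\eta$, $\|b\|\le\eta$, and*
$$|y-\psi(z)|^2\le a(z)\cdot(y-\psi(z))+b(z)\qquad\forall z,\ \forall y\in F(z).\tag{4.2}$$

**Proof.** We describe the construction for $\phi\in\mathcal L$. In general it is carried out for each piece, with common numbers $\kappa$ and $r_m$ below, and restricted to the corresponding time interval. Put $\eta'=\eta/(3T)$.

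For small $\kappa>0$, the selection $\tilde\phi=(1-\kappa)\phi+\kappa\phi^*$ takes values in $\operatorname{ri}F$, and $d_\omega(\phi,\tilde\phi)\le\eta/3$.

If $v$ is an extreme point of $K\in\mathcal K_n$, there is a vector $a$ such that
$$|y-v|^2<a\cdot(y-v)+\eta'\qquad\forall y\in K.\tag{4.3}$$
To see this, strictly separate the compact set $\operatorname{co}\{(y,|y-v|^2):y\in K\}$ from the half-line $\{v\}\times[\eta',\infty)$, which it does not meet.

Given $z$, write $\tilde\phi(z)=\sum_{j=0}^n\theta_j^zv_j$ as a convex combination of extreme points, and take vectors $a_j^z$ as in (4.3). A slight contraction about $\tilde\phi(z)$ moves the $v_j$ into $\operatorname{ri}F(z)$, and preserves both their barycenter and (4.3). The new points are the values at $z$ of some $\psi_j^z\in\mathcal L$. Thus $e^z=\sum_j\theta_j^z\psi_j^z-\tilde\phi$ vanishes at $z$. Choose a positive integer $m(z)\ge\operatorname{Lip}e^z$ such that (4.3) holds with $v=\psi_j^z(z')$, $a=a_j^z$ and $K=F(z')$, for all $j$ and all $|z'-z|\le2/m(z)$.

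Let $r_m\le1/m$ be a decreasing positive sequence. In each set $\{z:m(z)=m\}$ take a maximal $r_m$-separated subset. The open balls of radius $r_m$ about these points, for all $m$, cover $Z$. Extract a finite subcover with centers $z_i$, ordered so that $m_i=m(z_i)$ is nondecreasing. Set
$$\beta_i(z)=\min\{1,(2-|z-z_i|/r_{m_i})^+\},\qquad\chi_i=\max_{l\le i}\beta_l-\max_{l<i}\beta_l,$$
an empty maximum being $0$. The $\chi_i$ form a partition of unity on $Z$, with $\chi_i\le\beta_i$ and $\operatorname{Lip}\chi_i\le2/r_{m_i}$. For each $m$, the supports with $m_i=m$ overlap at most $C$ times. Hence
$$e_m=\sum_{m_i=m}\chi_ie^{z_i}\qquad\text{satisfies}\qquad|e_m|\le2mr_m,\quad\operatorname{Lip}e_m\le Cm.$$
The partial sums $\tilde\phi+e_1+\dots+e_m$ belong to $\mathcal L$, and their Lipschitz bounds do not depend on the radii. By (4.1), we can therefore fix the $r_m$ in advance so that adding $e_m$ changes the field by at most $2^{-m}\eta/3$ in $d_\omega$. The full sum $\bar\psi$ then satisfies $d_\omega(\tilde\phi,\bar\psi)\le\eta/3$.

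After relabeling, $\bar\psi=\sum_{l=1}^P\mu_l\psi_l$, where the $\mu_l$ form a Lipschitz partition of unity and $\psi_l\in\mathcal L$. Wherever $\mu_l(z)>0$, (4.3) holds for $\psi_l(z)$ and $F(z)$ with a constant vector $a_l$. Divide $[0,1]$ into consecutive intervals $I_l(z)$ of lengths $\mu_l(z)$. For $i=1,\dots,J$, define
$$\mu_{il}(z)=J\,\big|I_l(z)\cap[\tfrac{i-1}J,\tfrac iJ]\big|,\qquad\psi^i=\sum_l\mu_{il}\psi_l,\qquad a^i=\sum_l\mu_{il}a_l,$$
$$b^i(z)=\max_{y\in F(z)}\big\{|y-\psi^i(z)|^2-a^i(z)\cdot(y-\psi^i(z))\big\}.$$
Outside $Z$, extend $a^i$ as a bounded Lipschitz field, and $\psi^i,b^i$ by zero.

The $\psi^i$ belong to $\mathcal L$ and have mean $\bar\psi$. The $b^i$ are continuous, nonnegative, and bounded independently of $J$. At each $z$, all but at most $P$ of the $J$ subintervals lie in a single $I_l(z)$, and for those $b^i(z)<\eta'$. So the mean of the $b^i$ is at most $2\eta'$ when $J$ is large.

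Finally, let $(\psi,a,b)$ run cyclically through the triples $(\psi^i,a^i,b^i)$ on time intervals of equal length. As this length tends to zero, uniform continuity gives $[\psi-\bar\psi]\to0$ and $\limsup\|b\|\le2T\eta'$. The Lipschitz constant of $\psi$ in $x$ stays bounded, so (4.1) completes the proof. Q.E.D.

We may assume $\varepsilon\le1$. Starting from $f_0$, apply Lemma 6 repeatedly, with $\eta=\eta_k$, to obtain triples $(f_k,a_k,b_k)$. The functions $a_k(t,u(t))$, $u\in Y$, have uniformly bounded size and variation. Integration by parts gives constants $V_k$ with $[a_k\cdot g]\le V_k[g]$ for all bounded Borel fields $g$. Choose
$$\eta_1\le\tfrac12\varepsilon e^{-LT},\qquad\eta_{k+1}\le\tfrac12\eta_k,\qquad\big(V_k+e^{\ell(f_k)}\big)\eta_{k+1}\le2^{-k}.$$
Then $[f_l-f_k]\le2\eta_{k+1}$ for $l>k$. Along every $u\in Y$, (4.2) gives
$$\int_0^T|f_l-f_k|^2\,dt\le\int_0^T\big(a_k\cdot(f_l-f_k)+b_k\big)\,dt\le3\cdot2^{-k}.\tag{4.4}$$
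Hence $\sum\|f_{k+1}-f_k\|<\infty$, and $f_k(t,u(t))$ converges a.e. to some $v(t)\in F(t,u(t))$.

Put $G_k=a_k\cdot(v-f_k)+b_k\ge0$. By (4.4), $\sum\int G_k<\infty$, so $G_k\to0$ a.e. If $v(t)\pm y\in F(t,u(t))$, averaging (4.2) over these two points gives $|y|^2\le G_k(t)$ for every $k$. Thus $v(t)$ is extreme for a.e. $t$.

Define $f=\lim f_k$ on the Borel set where this limit exists and is an extreme point of $F$. Elsewhere let $f$ be the lexicographic maximum of $F$. Then $\|f-f_k\|\to0$ and $[f-f_k]\le2\eta_{k+1}$, so Lemma 1 applies. Estimate (1.2) follows from (2.1). Since $d_\omega(f_k,f_0)\le\varepsilon$ for every $k$, (1.5) follows in the limit. Q.E.D.

## 5 - Examples

In both examples, (H) is obtained by multiplying $F$ by a cutoff equal to $1$ on a large ball. Higher dimensions are reached by adding zero components.

**Example 1. The exponent in (1.4) is optimal.** For $j\ge2$, let $K(4^{-j})$ be a regular $2^j$-gon inscribed in the unit circle, and let $K(2\cdot4^{-j})$ be its rotation by $\pi/2^j$. Between consecutive nodes, interpolate linearly in the sense of Minkowski addition. Let $K(s)$ be the unit disc for $s\le0$, and constant for $s\ge1/8$.

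Both $2^j$-gons lie within Hausdorff distance $5\cdot4^{-j}$ of the disc. So $F(x)=K(x_3)\times\{0\}$ is Lipschitz on $\mathbb R^3$. The two sets of vertices, however, are at least $2^{-j}$ apart. Any two solutions of $\dot x\in\operatorname{ext}F(x)$ starting at $x_0=(0,0,4^{-j})$ and $x_0'=2x_0$ therefore satisfy
$$\int_0^T|\dot x-\dot x'|\,dt\ge T\,|x_0-x_0'|^{1/2}.$$

**Example 2. (LSP) does not yield a Lipschitz flow.** For $x\in\mathbb R^2$, put $r=\min\{x_2^+,1/4\}$, and let $F(x)$ be the closure of
$$\Big\{(v_1,v_2):\ |v_1|<1,\ \ \frac r{1-v_1^2}\le v_2\le\sqrt r\Big\}.$$
This multifunction is continuous, has convex values, and equals $[-1,1]\times\{0\}$ for $x_2\le0$. It satisfies (LSP). Indeed, where $x_2>0$ its values have interior points, and constant selections suffice. Near a point with $x_2\le0$, use the selections $(v_1,r/(1-v_1^2))$ with $|v_1|<1$ fixed.

Let $x^a$ be solutions of $\dot x\in\operatorname{ext}F(x)$ with $x^a(0)=(0,a)$, depending continuously on $a$ in the uniform norm. For $a<0$ we have $x_2^a\equiv a$. Hence $x_2^0\equiv0$ and $|\dot x_1^0|=1$ a.e. By weak lower semicontinuity of the $L^2$ norm, $\int_0^T(1-|\dot x_1^a|^2)\,dt\to0$ as $a\to0$. For small $a>0$ we have $0<x_2^a\le1/4$, and so
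$$\log\frac{x_2^a(T)}a\ge\int_0^T\frac{dt}{1-|\dot x_1^a|^2}\ge T^2\Big(\int_0^T(1-|\dot x_1^a|^2)\,dt\Big)^{-1}\longrightarrow\infty\qquad(a\to0^+).$$
Thus $a\mapsto x^a(T)$ is not Lipschitz.

## 6 - Applications

Theorem 1 gives quantitative forms of the applications in [5, §4]. The deductions follow that paper.

**Corollary 1.** *Let $F$ satisfy (H), and be Borel in $t$ and uniformly Lipschitz in $x$. Then the set of solutions of $\dot x\in\operatorname{ext}F(t,x)$, $x(t_0)=x_0$, has a selection which, as a function of $(t_0,x_0)$, is Lipschitz in the uniform norm and locally $1/2$-Hölder in $\mathcal{AC}$. For $t_0=0$, each of these solution sets is contractible by a homotopy that is Lipschitz in the uniform norm.*

**Proof.** The selection is $x(\cdot,t_0,x_0)$. Given a solution $v$ and $s\in[0,T]$, let $\Phi(v,s)$ equal $v$ on $[0,s]$ and $x(\cdot,s,v(s))$ on $[s,T]$. Then $\Phi(\cdot,0)$ is constant and $\Phi(\cdot,T)$ is the identity. By (1.3),
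$$\|\Phi(v,s)-\Phi(v',s')\|_{L^\infty}\le(1+\varepsilon)e^{CLT}\big(\|v-v'\|_{L^\infty}+2M|s-s'|\big).$$
Q.E.D.

**Corollary 2.** *Let $U\subset\mathbb R^m$ be compact. Let $g:[0,T]\times\mathbb R^n\times U\to\mathbb R^n$ be continuous, $L$-Lipschitz in $x$, and zero for $|x|\ge r_0$. Suppose a relaxed feedback produces a Borel field $f_0(t,x)\in\operatorname{co}g(t,x,U)$ which is $L$-Lipschitz in $x$. Then for every $\varepsilon>0$ there is a Borel feedback $\bar u(t,x)\in U$, with $g(t,x,\bar u(t,x))\in\operatorname{ext}g(t,x,U)$, whose closed-loop system has unique solutions satisfying (1.2)–(1.4).*

**Proof.** Apply Theorem 1 to $F(t,x)=g(t,x,U)$. As in Filippov's lemma [13], let $\bar u(t,x)$ be the lexicographic minimum of the compact set $\{u\in U:g(t,x,u)=f(t,x)\}$. Q.E.D.
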